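\documentclass{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\PP}{\mathbf{\Pi}}
\newcommand{\Eo}{\mathring{\mathbf{E}}}

\begin{document}

\title{Dissipative Newtonian gravitation and the equivalence principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self-gravitating fluids are studied under three conditions: energy conservation, the second law, and invariance under acceleration of the reference frame. The general solution is obtained for smooth isotropic constitutive functions of arbitrary gradient order. The gravitational energy is derived. If the field is thermodynamically stable, it is the Newtonian energy with $G>0$, up to a cosmological constant and tidal terms. The known relaxation equations of the potential are excluded. Dissipation can enter the field equation only through a quadrupole density conjugate to the rate of the tidal tensor. The corresponding linear theory preserves Gauss's law, the Jeans threshold and the Newtonian growth rate of long waves.
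\end{abstract}

\maketitle

The field equation of Newtonian gravitation can be constructed with the methods of non-equilibrium thermodynamics. V\'an and Abe \cite{VA19} regarded the potential $\varphi$ as a state variable of a fluid, included $\rho\varphi+(\nabla\varphi)^2/8\pi G$ in the energy density, and treated the substantial derivative $\dot\varphi$ as a thermodynamic flux. Their linear solution of the entropy inequality is
\begin{equation}\label{VA}
\dot\varphi=\frac{l_1}{T}\left(\frac{\Delta\varphi}{4\pi G}-\rho\right)-\frac{l_{12}}{T}\nabla\cdot\vv ,
\end{equation}
and the Poisson equation appears as the ideal case. The cross coupling was later used to obtain nonlinear field equations and galactic rotation curves \cite{VA22,AV22,PV24}. Sz\"ucs and V\'an \cite{SV25} applied the Liu procedure on a second order state space. Pszota and V\'an \cite{PV26} reached third order and analysed the linear stability. In all these works the Newtonian field energy is an input, the gradient order is fixed, and the field equation prescribes the rate of the potential.

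The last property is in conflict with the equivalence principle. Equation \eqref{VA} is Galilean invariant, but it changes in a frame with variable acceleration. Furthermore, the gravitational force density in \cite{VA19} is $-\Delta\varphi\nabla\varphi/4\pi G$, so the passive gravitational mass density differs from $\rho$ during relaxation. This raises the question whether gravitation can be dissipative without losing its defining symmetry.

Here we show that it can, and we determine all the ways in which this happens for weakly nonlocal fluids of any order. Neither the field energy nor the form of the field equation is prescribed. Theorem 1 gives the energy, Theorem 2 gives the dynamics, and Eq.~\eqref{main} is the linear law that replaces \eqref{VA}.

Several ingredients are known. The symmetry is the Milne group of Newtonian gravitation \cite{Duv93,CC05}. The derivation of field equations from the invariance of the energy balance goes back to Green and Rivlin \cite{GR64}. Quadrupole polarization of gravitating media was introduced by Szekeres \cite{Sze71,MRZ03}, the work done on a quadrupole by a tidal field is familiar from tidal heating \cite{Pur99}, and double divergences are characteristic of hydrodynamics with dipole conservation \cite{GLN20}. The pure field terms of Theorem 1 are the Galileons \cite{NRT09,GHJT12}. The new results are the classification of the coupled dissipative system and the resulting field equation.

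\section{Balances and accelerated frames}

The fields are the density $\rho>0$, the specific entropy $s$, the velocity $\vv$ and the potential $\varphi$. The dot is the substantial derivative, and $w=\partial_t\varphi$. A \emph{local function} is a smooth function of $\rho,s,\vv,\varphi,w$ and finitely many of their spatial derivatives, defined for all their values, without explicit dependence on $t$ or $\xx$. We write $A\simeq B$ if $A-B$ is the divergence of a local function, and $\delta_\varphi$, $\delta_\rho,\dots$ for the spatial variational derivatives. Constitutive functions are local and isotropic under $O(3)$.

A change to an accelerated frame, together with a change of the zero of the potential, is given by
\begin{equation}\label{milne}
\xx'=\xx+\mathbf b(t),\qquad \vv'=\vv+\dot{\mathbf b},\qquad \varphi'=\varphi-\ddot{\mathbf b}\cdot\xx+c(t),
\end{equation}
with $\rho$ and $s$ unchanged. It preserves $\dot\vv+\nabla\varphi$ and the tidal tensor $\EE=\nabla\nabla\varphi$. At any one event it can give arbitrary values to the eleven components of
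\begin{equation}\label{gauge}
\dot\varphi,\quad \varphi,\quad (\nabla\varphi)^{\cdot},\quad \nabla\varphi,\quad \vv .
\end{equation}
The remaining variables of a local function can be chosen as
\begin{equation}\label{inv}
\rho,\quad s,\quad \nabla\vv,\quad \EE,\quad \dot\EE=\nabla\nabla w+\vv\cdot\nabla\EE
\end{equation}
and their spatial derivatives, all of which are unchanged. A local function is therefore \emph{invariant} exactly when it depends on these alone. In \eqref{VA} the right side is invariant, while the left side acquires $-\dddot{\mathbf b}\cdot\xx-\ddot{\mathbf b}\cdot\vv+\dot c$. In general no choice of $c(t)$ cancels this term.

We consider theories of the form
\begin{equation}\label{sys}
\dot\rho+\rho\nabla\cdot\vv=0,\qquad
\rho\dot\vv+\rho\nabla\varphi=\mathbf f,\qquad
\rho\dot s+\nabla\cdot\mathbf J=\sigma,\qquad F=0 ,
\end{equation}
where $\mathbf f$, $\mathbf J$, $\sigma$ and $F$ are constitutive functions. The last equation is the unknown field equation. Three postulates are imposed.

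(P1) \emph{Energy.} There is an energy density $\varepsilon$, depending on $\rho,s,\varphi$ and their spatial derivatives, with temperature $T=\delta_s\varepsilon/\rho>0$. There is also a local flux $\mathbf j$ such that
\begin{equation}\label{en}
\partial_t\left(\tfrac12\rho v^2+\varepsilon\right)+\nabla\cdot\mathbf j=F\,\partial_t\varphi
\end{equation}
is an identity when the rates of $\rho$, $\vv$ and $s$ are taken from \eqref{sys}.

(P2) \emph{Second law.} The function $\sigma$ is nonnegative.

(P3) \emph{Equivalence principle.} The functions $\mathbf f$, $\mathbf J$, $\sigma$, $F$ and $T$ are invariant.

According to (P1), energy is conserved on solutions, and the field equation is conjugate to the rate of the potential. This is the pairing used in \cite{VA19}. For $l_1>0$ that theory satisfies (P1) and (P2), with $F=\rho-\Delta\varphi/4\pi G+(T\dot\varphi+l_{12}\nabla\cdot\vv)/l_1$. The additional requirement is (P3).

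\section{Thermostatics of the field}

Let $I_0=1$, $I_1={\rm Tr}\,\EE$, $I_2=\frac12[({\rm Tr}\,\EE)^2-{\rm Tr}\,\EE^2]$ and $I_3=\det\EE$. A state is called \emph{homogeneous} if $\rho$ and $s$ are constant in space, $\vv$ is affine, and $\varphi$ and $w$ are polynomials of degree at most two. In such a state the quantities \eqref{inv} are uniform, and they can take any values.

\medskip\noindent{\bf Theorem 1.} {\it
(a) Under (P1)--(P3) there are constants $a_0,\dots,a_3$ and a function $W$ of $\rho,s,\EE$ and their spatial derivatives such that
\begin{equation}\label{eps}
\varepsilon\simeq\rho\varphi-\varphi\sum_{k=0}^3\frac{a_k}{k+1}I_k+W .
\end{equation}

(b) Suppose that $F=0$ has homogeneous solutions of at least two different densities. Suppose also that in every homogeneous solution the second variation of $\int\varepsilon\,\dd^3x$ is nonnegative for compactly supported variations of $\varphi$ at fixed $\rho$ and $s$. Then $a_2=a_3=0$ and $a_1=1/4\pi G$ with $G>0$, that is,
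\begin{equation}\label{newt}
\varepsilon\simeq(\rho-a_0)\varphi+\frac{(\nabla\varphi)^2}{8\pi G}+W .
\end{equation}}

The proof is in the Appendix. The condition in (b) is the thermodynamic stability of the field for a given distribution of matter. Thus the square gradient energy and the attractive sign of gravitation are consequences of invariance and stability. The constant $4\pi Ga_0$ is a cosmological constant. The function $W$ contains the internal energy $\rho u(\rho,s)$, and it may also contain Korteweg terms and the higher gradient energies of \cite{Laz20,PV26}. Among the energy densities compared in \cite{TPV26}, Eq.~\eqref{newt} is of the Ohanian form.

\section{Entropy production}

Our index conventions are $(\nabla\cdot\PP)_k=\partial_i\Pi_{ik}$, $\PP:\nabla\vv=\Pi_{ik}\partial_iv_k$, $\nabla\nabla:\QQ=\partial_i\partial_jQ_{ij}$ and $(\QQ:\nabla\EE)_k=Q_{ij}\partial_kE_{ij}$. Since $W$ contains $\varphi$ only through $\EE$, we have $\delta_\varphi W=\nabla\nabla:\QQ_{\rm eq}$, where $\QQ_{\rm eq}=\delta_\EE W$.

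\medskip\noindent{\bf Theorem 2.} {\it
A theory satisfies (P1)--(P3) if and only if its energy has the form \eqref{eps}, with $\rho T=\delta_sW>0$, and there are invariant isotropic tensors $\QQ=\QQ^T$, $\PP$ and vectors $\mathbf h$, $\mathbf K$ such that
\begin{align}
F&=\rho-\sum_{k=0}^3a_kI_k+\nabla\nabla:(\QQ_{\rm eq}+\QQ),\label{F}\\
\mathbf f&=-\rho\nabla\delta_\rho W+\rho T\nabla s-\QQ:\nabla\EE-\nabla\cdot\PP,\label{f}\\
\mathbf J&=\frac{\mathbf h}{T}+\mathbf K,\qquad
\sigma=\mathbf h\cdot\nabla\frac1T+\frac{\QQ:\dot\EE-\PP:\nabla\vv}{T}+\nabla\cdot\mathbf K\geq0 .\label{sigma}
\end{align}}

This is the central result, and it is also proved in the Appendix. Here $\mathbf h$ is the heat flux, $\PP$ is the viscous pressure and $\mathbf K$ is an extra entropy flux in the sense of M\"uller \cite{Mul67}. The tensor $\QQ$ is a nonequilibrium density of mass quadrupole moment. The same tensor determines the source in \eqref{F}, the force in \eqref{f} and the heating in \eqref{sigma}. No other nonequilibrium modification of the field equation exists, at any order of gradients or nonlinearity.

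In particular, on homogeneous states $F$ is independent of $\nabla\vv$ and $\dot\EE$. Hence even the invariant law $\tau(\Delta\varphi)^\cdot=4\pi G\rho-\Delta\varphi$ cannot serve as $F=0$.

\subsection{Tidal viscosity}

Let us take \eqref{newt} with $W=\rho u(\rho,s)$, and put $\mathbf K=0$. The first two terms of \eqref{f} then add up to $-\nabla p$, where $p$ is the thermostatic pressure. Write $\nabla\vv=\DD+\mathbf\Omega$ with $\DD$ symmetric and $\mathbf\Omega$ antisymmetric. To balance the tidal torque on the quadrupoles, set
\begin{equation}
\PP=\hat\PP+\EE\QQ-\QQ\EE,\qquad \hat\PP=\hat\PP^T .
\end{equation}
The entropy production becomes
\begin{equation}\label{sig2}
\sigma=\mathbf h\cdot\nabla\frac1T+\frac1T\,\QQ:\Eo-\frac1T\,\hat\PP:\DD,\qquad
\Eo=\dot\EE+\mathbf\Omega\EE-\EE\mathbf\Omega .
\end{equation}
The gravitational thermodynamic force is therefore the corotational rate of the tidal tensor (Table~\ref{tab}).

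\begin{table}
\centering
\begin{tabular}{c|c|c|c}
 & Thermal & Gravitational & Mechanical\\ \hline
Fluxes & $\mathbf h$ & $\QQ$ & $\hat\PP$\\ \hline
Forces & $\nabla(1/T)$ & $\Eo/T$ & $-\DD/T$
\end{tabular}
\caption{Fluxes and forces compatible with the equivalence principle.}\label{tab}
\end{table}

Denote the spherical and the deviatoric part of a symmetric tensor by the labels $n=0$ and $n=2$. The general linear isotropic relations between these fluxes and forces \cite{GM62} are
\begin{equation}\label{lin}
\mathbf h=-\lambda\nabla T,\qquad
\QQ^{(n)}=\nu_n\Eo^{(n)}+\alpha_n\DD^{(n)},\qquad
-\hat\PP^{(n)}=\beta_n\Eo^{(n)}+\eta_n\DD^{(n)},
\end{equation}
with coefficients depending on $\rho$ and $s$. The second law holds exactly when
\begin{equation}\label{pos}
\lambda,\ \nu_n,\ \eta_n\geq0,\qquad 4\nu_n\eta_n\geq(\alpha_n+\beta_n)^2 .
\end{equation}
The field equation is
\begin{equation}\label{main}
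\frac{\Delta\varphi}{4\pi G}=\rho-a_0+\nabla\nabla:\sum_{n=0,2}\left(\nu_n\Eo^{(n)}+\alpha_n\DD^{(n)}\right).
\end{equation}
We call $\nu_0$ and $\nu_2$ the tidal viscosities. Gravitation can now couple to shear as well as to expansion, which the scalar force of \eqref{VA} does not allow.

This theory obeys the source-free balances $\rho\dot\vv+\nabla\cdot\mathbf P=0$ and $\rho\dot e+\nabla\cdot\mathbf q=-\mathbf P:\nabla\vv$ of \cite{VA19}, where $\rho e$ is the right side of \eqref{newt}. The pressure tensor is symmetric, and the fluxes are
\begin{align}
\mathbf P&=(p+a_0\varphi)\mathbf I+\frac{1}{4\pi G}\left(\nabla\varphi\nabla\varphi-\tfrac12(\nabla\varphi)^2\mathbf I\right)+\mathbf S+\hat\PP,\qquad
\mathbf q=\mathbf h-\frac{\dot\varphi\nabla\varphi}{4\pi G}+\mathbf q_Q,\label{Pq}\\
S_{ik}&=\partial_j(Q_{ik}\partial_j\varphi)-\partial_k\varphi\,\partial_jQ_{ij}-\partial_i\varphi\,\partial_jQ_{kj},\label{S}\\
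\mathbf q_Q&=\dot\varphi\,\nabla\cdot\QQ-\QQ\cdot\nabla\dot\varphi-(\QQ:\DD)\nabla\varphi+2\,\QQ\cdot\DD\cdot\nabla\varphi .\label{qQ}
\end{align}

Suppose that $a_0=0$, and that $\rho$ and a smooth $\QQ$ vanish outside a bounded body. Integration of \eqref{main} gives
\begin{equation}
\int\frac{\Delta\varphi}{4\pi G}\,\dd^3x=\int\rho\,\dd^3x,\qquad
\int\xx\,\frac{\Delta\varphi}{4\pi G}\,\dd^3x=\int\xx\rho\,\dd^3x .
\end{equation}
The exterior field is harmonic, and its monopole and dipole are exactly Newtonian at every instant, however strong the dissipation is.

\subsection{Ideal gravitation}

If all inequalities in \eqref{pos} are strict, $\sigma$ vanishes in a region exactly when $\nabla T=0$, $\DD=0$ and $\Eo=0$ there. Then $\QQ=0$, and \eqref{main} is the Poisson equation. The ideal processes are thus the rigid isothermal motions in which the tidal tensor turns with the body. In contrast, a positive definite entropy production in \cite{VA19} vanishes only if the potential itself is constant along every particle path.

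The Poisson equation also follows without any restriction on the dissipation. The next statement concerns solutions only, and uses neither the identity \eqref{en} nor a constitutive function $F$.

\medskip\noindent{\bf Proposition 3.} {\it
Let $\varepsilon$ depend on $\rho,s,\varphi$ and their spatial derivatives, and let $\mathbf j$ be local. Let a family of smooth processes be closed under \eqref{milne} and satisfy $\partial_t(\frac12\rho v^2+\varepsilon)+\nabla\cdot\mathbf j=0$. Then every process of the family satisfies
\begin{equation}\label{GR}
\frac{\partial\varepsilon}{\partial\varphi}-\nabla\cdot\frac{\partial\varepsilon}{\partial\nabla\varphi}=\partial_i\partial_kR_{ik},\qquad R_{ik}=\frac{\partial j_i}{\partial(\partial_kw)} .
\end{equation}}

To see this, choose $\mathbf b=\dot{\mathbf b}=\ddot{\mathbf b}=0$ and $c=0$ at a given instant. At that instant $\rho,s,\vv,\varphi$ and the rates of $\rho,s,\vv$ are unchanged, while an arbitrary affine function $\ell(\xx)$ is added to $w$. The part of the energy balance linear in $\ell$ is
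\[
\ell\,\frac{\partial\varepsilon}{\partial\varphi}+\nabla\ell\cdot\frac{\partial\varepsilon}{\partial\nabla\varphi}+\partial_i\left(\ell\,\frac{\partial j_i}{\partial w}+R_{ik}\partial_k\ell\right)=0 .
\]
The coefficients of $\ell$ and $\nabla\ell$ vanish separately. Subtracting the divergence of the second from the first gives \eqref{GR}.

For the energy of \cite{VA19}, the left side of \eqref{GR} is $\rho-\Delta\varphi/4\pi G$. If the energy flux does not contain $\nabla w$, as in that work, invariance forces the Poisson equation in every process, with arbitrary viscosity and heat conduction.

\subsection{Jeans instability}

For $a_0=\rho_0$, a uniform fluid at rest with density $\rho_0$ and $\varphi=0$ is an exact solution, as in \cite{Kie03}. Let its specific heat $c_v$ and $c_T^2=(\partial p/\partial\rho)_T$ be positive. Put $\omega_J^2=4\pi G\rho_0$ and $k_J=\omega_J/c_T$.

\medskip\noindent{\bf Proposition 4.} {\it
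Let the inequalities \eqref{pos} be strict. In the theory \eqref{lin}, all linear modes with wave number $k>k_J$ decay. For $0<k<k_J$ exactly one mode grows and the others decay. The growth rate is real and equals $\omega_J+O(k^2)$ as $k\to0$.}

\medskip
The calculation is in the Appendix. It includes heat conduction and all cross couplings. For the relaxation equation, Pszota and V\'an \cite{PV26} found that the threshold of a barotropic fluid without cross coupling is also that of the static theory. There, however, the field relaxes at a rate proportional to $k^2$, and the growth rate of long waves vanishes as $k^{2/3}$. With \eqref{main}, the Newtonian growth rate is recovered on large scales for any values of the coefficients.

\section{Discussion}

Energy conservation, the second law and the equivalence principle leave a definite structure for self-gravitating fluids. If the field is stable, it is Newtonian gravitation with a cosmological constant, in a medium with quadrupole polarization. The reversible polarization comes from $W$, and the irreversible one is restricted by \eqref{sigma}.

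The classification contains the static higher gradient equations of \cite{Laz20,PV26}. It excludes the relaxation dynamics of \cite{VA19,SV25,PV26}, the square gradient source of \cite{VA22,AV22,PV24} and the modified Poisson equation of Bekenstein and Milgrom \cite{BM84}. This does not make those theories thermodynamically inconsistent. Postulate (P3) applies to the field as well as to matter, so it is the Newtonian form of the strong equivalence principle, and one may choose to give it up. Theorem 2 shows that this choice is unavoidable for such modifications, and that it is not needed for dissipation.

The scope of the results is set by the state space. We have considered smooth isotropic constitutive functions without memory or further internal variables, containing at most the first time derivative of the potential. Stability has been shown for linear perturbations of the uniform state. Boundary conditions and the existence of solutions of the nonlinear equations are not treated. The values of the tidal viscosities are not fixed by thermodynamics and have to come from a microscopic model or from observation.

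\section{Appendix}

\subsection{Invariant divergences}

At a fixed time $\rho,s,\vv,\varphi,w$ are independent fields. A function is called \emph{null} if all its variational derivatives vanish. Every divergence is null. We use two standard facts \cite[Sec.~5.4]{Olv93}.

(i) Let $\dd$ be the spatial exterior derivative on forms with local coefficients, and call a 3-form closed if its coefficient is null. Every closed form is the sum of a constant form and $\dd\zeta$, where $\zeta$ has local coefficients. This follows from the homotopy formula centred at a constant state, which introduces no explicit dependence on $\xx$.

(ii) A local function $\Psi$ of $\varphi$ is a variational derivative exactly when its linearization $\Psi'$ is formally self-adjoint. In that case $\Psi=\delta_\varphi\big(\varphi\int_0^1\Psi[\tau\varphi]\,\dd\tau\big)$.

Assign weight $0$ to $\rho$ and $s$, weight $-1$ to $\vv$, weight $-2$ to $\varphi$ and $w$, and weight $+1$ to each spatial derivative. Let $Y_\tau$ be the local function $Y$ with every argument multiplied by $\tau$ to the power of its weight, and let $NY=\partial_\tau Y_\tau|_{\tau=1}$. This operation is induced by a dilation of space. It preserves null functions, and $N\dd=\dd(N+1)$.

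The variables \eqref{inv} have weight $0$ and their derivatives have positive weights. For invariant $Y$, therefore, $Y_\tau$ is smooth up to $\tau=0$. The limit $Y_0$ is a function of the variables \eqref{inv} only, and it gives the values of $Y$ on homogeneous states. An isotropic invariant vector has $\mathbf Y_0=0$, because spatial inversion fixes these variables. The following lemma is a smooth analogue of the covariant Poincar\'e lemma of gauge theory \cite{BBH00}.

\medskip\noindent{\bf Lemma A.} {\it If $Y$ is invariant and null, and $Y_0=0$, then $Y=\nabla\cdot\mathbf Z$ with $\mathbf Z$ invariant.}

\medskip\noindent{\it Proof.}
Let $z_1,\dots,z_{11}$ be the components of \eqref{gauge} in the order written. The weight of $z_k$ is $-m_k$, with $m_k=1$ or $2$. Use the $z_k$, the variables \eqref{inv} and the derivatives of the latter as coordinates. Let $\mathcal A_k$ consist of the local functions independent of $z_1,\dots,z_k$, so that $\mathcal A_{11}$ consists of the invariants. The relations
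\[
\partial_i\dot\varphi=(\partial_i\varphi)^\cdot+\partial_iv_j\,\partial_j\varphi,\qquad
\partial_i(\partial_j\varphi)^\cdot=\dot E_{ij}+\partial_iv_l\,E_{lj}
\]
show that $\partial_iz_k\in\mathcal A_k$ for every $k$. Hence $\dd$ preserves $\mathcal A_k$, and $\partial/\partial z_k$ commutes with $\dd$ on $\mathcal A_{k-1}$.

We claim that for each $k$ and $p$ there is a monic polynomial $\pi_{k,p}$, whose roots are nonpositive integers, with the following property. For every closed $p$-form $\omega$ over $\mathcal A_k$, the form $\pi_{k,p}(N)\omega$ is $\dd$ of a form over $\mathcal A_k$ (for $p=0$ this means that it is zero). By (i), we can take $\pi_{k,p}(N)=N$ when $k=0$ or $p=0$.

For the induction step write $z=z_k$, $m=m_k$ and $\pi=\pi_{k-1,p-1}$. We have $\pi_{k-1,p}(N)\omega=\dd\zeta$ with $\zeta$ over $\mathcal A_{k-1}$. The left side is independent of $z$, so $\partial_z\zeta$ is closed. Thus $\pi(N)\partial_z\zeta=\dd\xi$ with $\xi$ over $\mathcal A_{k-1}$, where $\xi=0$ if $p=1$. Since $N\partial_z=\partial_z(N+m)$, the form
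\[
\tilde\zeta=\pi(N+m)\zeta-\dd\int_0^z\xi\,\dd z
\]
is independent of $z$. It satisfies $\dd\tilde\zeta=\pi(N+m-1)\,\pi_{k-1,p}(N)\,\omega$. As $m\geq1$, the roots of this product are nonpositive integers, and the claim follows.

Finally, for an integer $a\geq0$, the function $\tilde Y=\int_0^1\tau^{a-1}Y_\tau\,\dd\tau$ is smooth because $Y_0=0$. It is invariant and null, $\tilde Y_0=0$, and $(N+a)\tilde Y=Y$. Repeating this step, we can write $Y$ as $\pi_{11,3}(N)$ applied to an invariant null function. The claim then gives $\mathbf Z$. \hfill$\square$

\medskip
When the data are isotropic, the functions constructed here and below can be made isotropic by averaging over $O(3)$.

\medskip\noindent{\bf Lemma B.} {\it Let $Y$ be an invariant isotropic scalar with $Y_0=0$, and let $\ell Y$ be null for every affine $\ell(\xx)$. Then $Y=\nabla\nabla:\QQ$ with $\QQ$ invariant and symmetric.}

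\medskip\noindent{\it Proof.}
Lemma A gives $Y=\nabla\cdot\mathbf Z$ with an invariant isotropic $\mathbf Z$, so $\mathbf Z_0=0$. Each component $Z_j=\nabla\cdot(x_j\mathbf Z)-x_jY$ is null. A second application of Lemma A gives $Z_j=\partial_iQ_{ij}$, and only the symmetric part of $\QQ$ contributes to $Y$. \hfill$\square$

\subsection{Proof of Theorems 1 and 2}

Define
\[
\mu=\delta_\rho\varepsilon-\varphi,\qquad X=F-\delta_\varphi\varepsilon,\qquad
\mathbf g=\mathbf f+\rho\nabla\mu-\rho T\nabla s,\qquad r=T(\sigma-\nabla\cdot\mathbf J).
\]
From \eqref{sys} we obtain $\partial_t(\frac12\rho v^2)\simeq\vv\cdot(\mathbf f-\rho\nabla\varphi)$ and
$\partial_t\varepsilon\simeq\rho\vv\cdot\nabla(\mu+\varphi)-\rho T\vv\cdot\nabla s+r+w\,\delta_\varphi\varepsilon$.
Therefore \eqref{en} is equivalent to
\begin{equation}\label{key}
r+\vv\cdot\mathbf g\simeq Xw .
\end{equation}

\emph{1. Invariance of the variational derivatives.}
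Apply $\delta_w$ and $\delta_\vv$ to \eqref{key}, and then set $\vv=0$ and $w=0$. This gives $\delta_\varphi\varepsilon=F-\delta_wr$ and $\rho\nabla\mu=\rho T\nabla s-\mathbf f-\delta_\vv r$. By (P3), the right sides contain $\varphi$ only through $\EE$ and its derivatives. The left sides do not depend on $\vv$ or $w$. Thus $\delta_\varphi\varepsilon$ and $\nabla\mu$ are invariant.

Differentiating $\partial_i\mu$ with respect to $\varphi$ shows that $\kappa=\partial\mu/\partial\varphi$ is constant. Differentiating it with respect to $\partial_j\varphi$ gives $\partial_i[\partial\mu/\partial(\partial_j\varphi)]=-\kappa\delta_{ij}$, and evaluation in a constant state gives $\kappa=0$. Then $\partial\mu/\partial\nabla\varphi$ is a constant isotropic vector, hence zero. Consequently $\mu$, $X$ and $\mathbf g$ are invariant.

\emph{2. The energy.}
Let $\varepsilon_{\rm f}$ be $\varepsilon-\rho\varphi$ evaluated at fixed constants $\rho_*,s_*$. Integration along the segment from $(\rho_*,s_*)$ to $(\rho,s)$ gives
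\[
\varepsilon-\rho\varphi\simeq\varepsilon_{\rm f}+(\rho-\rho_*)\langle\mu\rangle+(s-s_*)\langle\rho T\rangle ,
\]
where the brackets are averages along the segment. The last two terms are invariant, and so is $\Psi=\delta_\varphi\varepsilon_{\rm f}$.

Since $\Psi_\tau=\delta_\varphi[\tau^2(\varepsilon_{\rm f})_\tau]$, the limit $\Psi_0(\EE)$ has a self-adjoint linearization. This means $\partial_j(\partial\Psi_0/\partial E_{ij})=0$. Choose the third derivatives of $\varphi$ to be $n_jn_kn_l$ and contract with $n_i$. It follows that $\Psi_0$ is affine along every direction $\mathbf n\otimes\mathbf n$. Being isotropic, $\Psi_0$ is a symmetric function of the eigenvalues of $\EE$, affine in each of them. Hence $\Psi_0=-\sum a_kI_k$, which by (ii) is the variational derivative of the second term in \eqref{eps}.

Again by (ii), $\Psi-\Psi_0=\delta_\varphi(\varphi Y)$, where $Y=\int_0^1(\Psi-\Psi_0)[\tau\varphi]\,\dd\tau$. This function is invariant, $Y_0=0$, and $Y'$ is self-adjoint. Therefore $\delta_\varphi(\ell Y)=Y'\ell=0$ for affine $\ell$. Lemma B gives $Y=\nabla\nabla:\QQ_1$. We may set $\rho=\rho_*$, $s=s_*$, $\vv=0$ and $w=0$ in $\QQ_1$, since $Y$ depends on $\varphi$ alone. Now $\varphi Y\simeq\QQ_1:\EE$ is invariant. Densities with equal variational derivatives differ by a constant and a divergence, so Theorem 1(a) follows.

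\emph{3. The field equation.}
Replacing $w$ by $w+\ell$ in \eqref{key} leaves $r$, $\mathbf g$ and $X$ unchanged. Thus $\ell X$ is null. The variational derivative of \eqref{key} with respect to $w$ is
\[
X+\sum_{|\gamma|\geq2}(-\partial)^\gamma\left(w\frac{\partial X}{\partial w_\gamma}-\frac{\partial r}{\partial w_\gamma}-\vv\cdot\frac{\partial\mathbf g}{\partial w_\gamma}\right)=0,\qquad w_\gamma=\partial^\gamma w .
\]
The partial derivatives with respect to $w_\gamma$ are invariant functions. In a homogeneous state they are uniform, $\vv$ is affine and $w$ is quadratic, so only
\[
X_0+\dot\EE:\frac{\partial X_0}{\partial\dot\EE}=0
\]
remains. Hence $\tau X_0(\tau\dot\EE)$ is independent of $\tau$, and $X_0=0$. Lemma B gives $X=\nabla\nabla:\QQ$. Together with \eqref{eps} this is \eqref{F}.

\emph{4. The force.}
The substitution $\vv\to\vv+\mathbf V$, $w\to w-\mathbf V\cdot\nabla\varphi$, with constant $\mathbf V$, leaves the invariants unchanged. Applied to \eqref{key}, it gives $\mathbf g\simeq-X\nabla\varphi\simeq-\QQ:\nabla\EE$. The vector $\mathbf g+\QQ:\nabla\EE$ is thus null, invariant and isotropic. By Lemma A it equals $-\nabla\cdot\PP$ with $\PP$ invariant. Since $\mu=\delta_\rho W$, this is \eqref{f}.

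\emph{5. The entropy production.}
Insert the last two results into \eqref{key} and integrate by parts. With \eqref{inv} we find
\begin{equation}\label{Y}
Y:=r-\QQ:\dot\EE+\PP:\nabla\vv\simeq0 .
\end{equation}
The limit $Y_0$ is also null, and Lemma A gives $Y=Y_0-\nabla\cdot\mathbf h$ with $\mathbf h$ invariant. It remains to remove $Y_0$.

Let $\bar Y$ be $Y_0$ at $\vv=0$, $w=0$. It is a null function of $\rho,s,\EE$, so it is independent of $\rho$ and $s$. The vanishing of the fourth derivative terms in $\delta_\varphi\bar Y$ shows that it is affine along every direction $\mathbf n\otimes\mathbf n$. On homogeneous states $\nabla\cdot\mathbf J=0$, so $\bar Y=T\sigma\geq0$ by (P2). A nonnegative affine function is constant, and these directions span the symmetric tensors. Hence $\bar Y$ is constant. It is zero, because the divergence \eqref{Y} vanishes when all fields are constant.

We can therefore write $Y_0=\mathbf B:\dot\EE+\mathbf C:\nabla\vv$, where
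\[
\mathbf B=\int_0^1\frac{\partial Y_0}{\partial\dot\EE}\,\dd\tau,\qquad
\mathbf C=\int_0^1\frac{\partial Y_0}{\partial\nabla\vv}\,\dd\tau ,
\]
and the integrands are evaluated on the fields $\tau\vv$ and $\tau w$. Note that $\dot\EE$ is linear in $(\vv,w)$. Integrating the equations $\delta_wY_0=0$ and $\delta_\vv Y_0=0$ over $\tau$ in the same way gives $\nabla\nabla:\mathbf B=0$ and $\mathbf B:\nabla\EE=\nabla\cdot\mathbf C$. The replacement $\QQ\to\QQ+\mathbf B$, $\PP\to\PP-\mathbf C$ thus preserves \eqref{F} and \eqref{f}, and it yields
\[
r=\QQ:\dot\EE-\PP:\nabla\vv-\nabla\cdot\mathbf h .
\]
With $\mathbf K=\mathbf J-\mathbf h/T$ this is \eqref{sigma}.

Conversely, the expressions \eqref{F}--\eqref{sigma} and $T$ are invariant, and they give \eqref{key} by the same integration by parts. This proves Theorem 2.

\emph{6. Stability.}
Put $\Theta(\EE)=\sum a_kI_k$. On homogeneous states $F=0$ reads $\Theta=\rho$. The second variation of the energy in the direction $\psi$ is $\int\nabla\psi\cdot(\partial\Theta/\partial\EE)\cdot\nabla\psi\,\dd^3x$, plus a constant coefficient quadratic form in the second and higher derivatives of $\psi$. The first term dominates when $\psi$ is dilated to large scales. Stability therefore requires $\partial\Theta/\partial\EE\geq0$.

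For diagonal $\EE$ with entries $e_1,e_2,e_3$, the function $\Theta$ is affine in $e_1$, with slope $a_1+a_2(e_2+e_3)+a_3e_2e_3$. Unless $a_2=a_3=0$ and $a_1\geq0$, this slope is negative for some $e_2,e_3$. One can then solve $\Theta=\rho$ for $e_1$ and obtain an unstable homogeneous solution. If $a_1=a_2=a_3=0$, only the density $\rho=a_0$ is possible. Hence $a_1>0$. Since $-\varphi\Delta\varphi\simeq(\nabla\varphi)^2$, Theorem 1(b) follows.

\subsection{Pressure and energy flux}

Let $X=\nabla\nabla:\QQ$. By \eqref{main}, this equals $\Delta\varphi/4\pi G-\rho+a_0$. Using $\partial_i\partial_j(Q_{ik}\partial_j\varphi-Q_{jk}\partial_i\varphi)=0$ in the divergence of \eqref{S}, one finds
\[
\nabla\cdot\mathbf S+X\nabla\varphi=\QQ:\nabla\EE+\nabla\cdot(\EE\QQ-\QQ\EE).
\]
Thus $\nabla\cdot\mathbf P=\rho\nabla\varphi-\mathbf f$, as required. With the Gibbs relation, the energy balance for \eqref{Pq} takes the form derived in \cite{VA19},
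\[
\rho T\dot s+\nabla\cdot(\mathbf h+\mathbf q_Q)=X\dot\varphi-(\mathbf S+\hat\PP):\DD .
\]
Separation of divergences gives
\begin{align*}
X\dot\varphi&=\nabla\cdot(\dot\varphi\nabla\cdot\QQ-\QQ\cdot\nabla\dot\varphi)+Q_{ij}\left(\dot E_{ij}+2\partial_iv_k\,E_{kj}+\partial_k\varphi\,\partial_i\partial_jv_k\right),\\
-\mathbf S:\DD&=\nabla\cdot\left[2\QQ\cdot\DD\cdot\nabla\varphi-(\QQ:\DD)\nabla\varphi\right]-Q_{ij}\left(2D_{ik}E_{kj}+\partial_k\varphi\,\partial_i\partial_jv_k\right).
\end{align*}
The sum is $\nabla\cdot\mathbf q_Q+\QQ:\Eo$. The energy balance is therefore equivalent to the entropy balance with \eqref{sig2}.

\subsection{Plane waves}

Transverse velocity perturbations decay at the rate $\eta_2k^2/2\rho_0$. For longitudinal waves along the $x$ axis, let $y$, $\theta$, $\chi$, $p_1$, $s_1$, $T_1$ be the amplitudes of the perturbations of $\rho/\rho_0$, $\nabla\cdot\vv$, $\Delta\varphi$, $p$, $s$, $T$. Put $\nu=(\nu_0+2\nu_2)/3$, and define $\alpha,\beta,\eta$ likewise. These combinations inherit the strict inequalities \eqref{pos}. The linearized equations are
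\begin{gather*}
\dot y=-\theta,\qquad
\rho_0\dot\theta=k^2(p_1-\beta\dot\chi-\eta\theta)-\rho_0\chi,\\
\frac{\chi}{4\pi G}=\rho_0y-k^2(\nu\dot\chi+\alpha\theta),\qquad
\rho_0T_0\dot s_1=-\lambda k^2T_1 ,
\end{gather*}
where $p_1=\rho_0c_T^2y+p_TT_1$, $s_1=c_vT_1/T_0-p_Ty/\rho_0$ and $p_T=(\partial p/\partial T)_\rho$. They form a first order system for $(y,\theta,\chi,T_1)$. The quadratic form
\[
2H=\frac{\rho_0\theta^2}{k^2}+\frac{\rho_0c_v}{T_0}T_1^2+\frac{(\chi-\omega_J^2y)^2}{4\pi Gk^2}+\rho_0\left(c_T^2-\frac{\omega_J^2}{k^2}\right)y^2
\]
satisfies
\[
\dot H=-\nu\dot\chi^2-(\alpha+\beta)\theta\dot\chi-\eta\theta^2-\frac{\lambda k^2}{T_0}T_1^2\leq0 .
\]

Let $k\neq k_J$. If $H$ is constant along a solution, then $\theta=\dot\chi=T_1=0$. The equations give $\chi=\omega_J^2y=c_T^2k^2y$, so the solution is zero. Hence there is no eigenvalue on the imaginary axis. Moreover, $H$ is positive definite on the stable subspace and negative definite on the unstable one. The number of growing modes therefore equals the number of negative squares in $H$, which is zero for $k>k_J$ and one for $k<k_J$. A single growing mode of a real system has a real rate.

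For amplitudes proportional to $e^{\Gamma t}$ with $\Gamma>0$, elimination gives
\[
\left(\Gamma^2+\frac{\eta k^2\Gamma}{\rho_0}+c_\Gamma^2k^2\right)(1+4\pi G\nu k^2\Gamma)=\omega_J^2\left(1+\frac{\alpha k^2\Gamma}{\rho_0}\right)\left(1+\frac{\beta k^2\Gamma}{\rho_0}\right),
\]
where $c_\Gamma^2=c_T^2+T_0p_T^2\Gamma/[\rho_0(\rho_0c_v\Gamma+\lambda k^2)]$. At $k=0$ this has the simple root $\Gamma=\omega_J$. The implicit function theorem gives $\Gamma=\omega_J+O(k^2)$, which completes the proof of Proposition 4.

\end{document}
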